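\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\SEM}{\mathfrak{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Der}{\delta^r}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Evol}{\mathrm{Evol}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\lip}{\mathrm{lip}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Regularity Theorem for Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanusch's solution of the regularity problem for Lie groups modeled on locally convex spaces has four parts. Continuity of the evolution map in the $C^0$-topology is equivalent to local $\mu$-convexity. Semiregularity forces Mackey completeness of the group. For locally $\mu$-convex groups, semiregularity is characterized by completeness and confinedness. Finally, a continuous evolution map is smooth exactly when the Lie algebra is suitably complete. We give a short, self-contained proof of all four parts in their original generality. It uses one explicit smooth curve and one inequality, which compares the product integral with the Riemann integral. In a locally $\mu$-convex group this inequality has a quadratic error term and survives pointwise limits, so that the limit of approximate solutions is seen in a single step to be a solution.
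\end{abstract}

\noindent MSC Class: 22E65

\tableofcontents

\section{Introduction}
The passage from a Lie algebra $\mg$ to its group $G$ rests on the initial value problem
\begin{align}\label{ivp}
\Der(\mu)=\phi,\qquad \mu(0)=e,
\end{align}
where $\phi$ is a curve in $\mg$ and $\Der$ is the right logarithmic derivative. The evolution map $\evol$ sends $\phi$ to $\mu(1)$ whenever a solution exists. For Banach Lie groups, existence and smooth dependence on $\phi$ come from the theory of ordinary differential equations. For Milnor's Lie groups \cite{MIL}, which are modeled on locally convex spaces, that theory is missing. According to a recent preprint \cite{HS}, solutions can fail to exist even if the model space is complete.

Hanusch \cite{RGM} found conditions on the group operations that govern continuity, existence and smoothness. We collect his results in one statement, whose terms are defined in Sect.~\ref{synopsis} (cf.\ Theorems \ref{T1}--\ref{T4}).

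\begin{maintheorem}[Hanusch]
Let $G$ be a Lie group modeled on a Hausdorff locally convex space, and let $k\in\NN\cup\{\lip,\infty\}$.
\begin{enumerate}
\item The evolution map is $C^0$-continuous on its domain, or just on the smooth curves in its domain, precisely when $G$ is locally $\mu$-convex.
\item $C^\infty$-semiregularity implies Mackey completeness of $G$.
\item Let $G$ be locally $\mu$-convex. For $k\neq0$, $C^k$-semiregularity is equivalent to Mackey completeness together with $k$-confinedness. For $k=0$, it follows from sequential completeness together with $0$-confinedness.
\item Let $\evol$ be defined and continuous on $C^k([0,1],\mg)$. It is smooth there precisely when it is differentiable at zero, and this happens precisely when $\mg$ is Mackey complete (for $k\neq0$) or integral complete (for $k=0$).
\end{enumerate}
\end{maintheorem}

Our aim is a simpler proof. It has two ingredients.
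\begin{itemize}
\item For a path $\mu$ that starts at $e$ and stays close to $e$, we have in a chart
\[
\textstyle \big|\text{endpoint of }\mu-\int\Der(\mu)\big|\ \leq\ (\text{radius of }\mu)\cdot(\text{length of }\mu).
\]
\item A product $g_n\cdots g_1$ of elements near $e$ is the endpoint of a product of $n$ smooth curves, only one of which moves at any time.
\end{itemize}
Local $\mu$-convexity turns out to say that the radius of a short path is bounded by its length. The error above is then at most the square of the length. For a sequence of approximate solutions of \eqref{ivp}, this bound is uniform and passes to the pointwise limit, where it says that the limit is differentiable with the right derivative. The same inequality also differentiates $\evol$. We never have to estimate higher derivatives of a general solution of \eqref{ivp}.

The plan is as follows.
\begin{itemize}
\item Sect.~\ref{synopsis} contains the definitions, the exact statements, and the comparison with earlier work.
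\item Sects.~\ref{prelim} and \ref{aux} provide the tools.
\item Sects.~\ref{mu}, \ref{compl}, \ref{conf} and \ref{diff} prove Parts 1), 2), 3) and 4), respectively.
\end{itemize}
Only elementary differential calculus in locally convex spaces \cite{GN} is assumed. No result of \cite{RGM} is used.

\section{Precise Synopsis of the Results}\label{synopsis}
Theorems \ref{T1}--\ref{T5} below correspond to the theorems with the same numbers in \cite{RGM}. We state them for the interval $[0,1]$. An affine substitution carries them over to any compact interval.

\subsection{The Setting}
Let $G$ be a Lie group modeled on a Hausdorff locally convex space, which we identify with $\mg$. No completeness is assumed. Fix a chart $\Xi\colon G\supseteq\U\to\V\subseteq\mg$ with $\V$ convex, $\Xi(e)=0$ and $\dd_e\Xi=\mathrm{id}$. For a continuous seminorm $p$ on $\mg$, put
\[
|g|_p:=p(\Xi(g))\quad\text{for }g\in\U,\qquad\qquad |g|_p:=\infty\quad\text{for }g\notin\U.
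\]
As a topological group, $G$ has a closed neighbourhood $C\subseteq\U$ of $e$. Let $\SEM$ consist of the continuous seminorms whose closed unit ball lies in $\Xi(C)$. The letters $o,p,q,w$ always denote elements of $\SEM$. Since every continuous seminorm is dominated by one in $\SEM$, this does not affect any definition below. It ensures that
\begin{align}\label{closed}
\text{the sets }\{g\in G: |g|_p\leq1\}\text{ are closed in $G$ and form a neighbourhood basis of }e.
\end{align}

Write $L_g$ and $R_g$ for left and right translation. For a $C^1$-curve $\mu$ in $G$, let $\Der(\mu):=\dd_\mu R_{\mu^{-1}}(\dot\mu)$. The chain rule and the product rule give
\begin{align}\label{rules}
\Der(\mu\cdot g)=\Der(\mu),\qquad
\Der(\mu\circ\varrho)=\dot\varrho\cdot(\Der(\mu)\circ\varrho),\qquad
\Der(\mu^{-1}\nu)=\Ad_{\mu^{-1}}(\Der(\nu)-\Der(\mu)).
\end{align}
By the last rule, \eqref{ivp} has at most one solution. Let $\D\subseteq C^0([0,1],\mg)$ be the set of curves $\phi$ for which a $C^1$-solution $\mu=:\Evol(\phi)$ exists on $[0,1]$, and put $\evol(\phi):=\mu(1)$.

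Throughout, $k\in\NN\cup\{\lip,\infty\}$, with $0\in\NN$. We abbreviate $C^k:=C^k([0,1],\mg)$, where $C^\lip$ is the space of curves that are Lipschitz for each seminorm. Let $p_\infty(\phi):=\sup_t p(\phi(t))$. The \emph{$C^k$-topology} is given by the seminorms $\phi\mapsto p_\infty(\phi^{(m)})$ for integers $0\leq m\leq k$. For $k=\lip$ only $m=0$ is used, as in \cite{RGM}. The group $G$ is \emph{$C^k$-semiregular} if $C^k\subseteq\D$, and \emph{$k$-continuous} if $\evol$ is continuous on $\D\cap C^k$ in the $C^k$-topology.

A \emph{path} is a continuous, piecewise $C^1$ curve $\mu\colon[a,b]\to G$ with $\mu(a)=e$. Its \emph{radius} and its \emph{length} are
\[
\textstyle\|\mu\|_p:=\sup_t|\mu(t)|_p\qquad\text{and}\qquad \Lambda_p(\mu):=\int_a^b p(\Der(\mu)(t))\,\dd t .
\]

\subsection{Continuity}
Following Gl\"ockner \cite{SEM}, $G$ is called \emph{locally $\mu$-convex} if for each $p$ there is an $o\geq p$ such that, for all $n\geq1$ and $g_1,\dots,g_n\in G$,
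\begin{align}\label{muconv}
\textstyle\sum_i|g_i|_o\leq1\qquad\Longrightarrow\qquad |g_n\cdots g_1|_p\leq\sum_i|g_i|_o .
\end{align}

\begin{theorem}\label{T1}
The following conditions are equivalent.
\begin{enumerate}
\item $\evol$ is continuous on $\D$ in the $C^0$-topology.
\item $\evol$ is continuous on $\D\cap C^\infty$ in the $C^0$-topology.
\item $G$ is locally $\mu$-convex.
\end{enumerate}
\end{theorem}

\subsection{Completeness and Integrability}
A sequence $(g_n)$ in $G$ is \emph{Cauchy} if $|g_m^{-1}g_n|_p\to0$ as $m,n\to\infty$, for each $p$. It is \emph{Mackey--Cauchy} if there are numbers $\lambda_{m,n}\geq0$, tending to $0$ as $m,n\to\infty$, such that for each $p$ there are constants $c_p,l_p$ with
\begin{align}\label{mackey}
|g_m^{-1}g_n|_p\leq c_p\cdot\lambda_{m,n}\qquad\quad\forall\: m,n\geq l_p .
\end{align}
The group is \emph{sequentially complete} if all Cauchy sequences converge, and \emph{Mackey complete} if all Mackey--Cauchy sequences converge. For $\mg$, these terms refer to the group $(\mg,+)$.

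\begin{theorem}\label{T2}
Every $C^\infty$-semiregular Lie group is Mackey complete.
\end{theorem}

An \emph{approximation} of $\phi\in C^0$ is a sequence of maps $\phi_n\colon[0,1]\to\mg$ converging uniformly to $\phi$, such that each $\phi_n$ agrees outside a finite set with $\Der(\mu_n)$ for a path $\mu_n$ on $[0,1]$. (Such maps $\phi_n$ are the piecewise integrable curves of \cite{RGM}.) The approximation is
\begin{itemize}
\item \emph{tame} if for each $q$ there is a $w$ with $q\circ\Ad_{\mu_n(t)^{-1}}\leq w$ for all $n$ and $t$;
\item \emph{Mackey--Cauchy} if \eqref{mackey} holds with $p_\infty(\phi_n-\phi_m)$ on the left side.
\end{itemize}
The group is \emph{$0$-confined} if each $\phi\in C^0$ has a tame approximation. For $k\neq0$, it is \emph{$k$-confined} if each $\phi\in C^k$ has a tame Mackey--Cauchy approximation.

\begin{theorem}\label{T3}
Let $G$ be locally $\mu$-convex.
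\begin{enumerate}
\item Sequential completeness and $0$-confinedness together imply $C^0$-semiregularity.
\item For $k\neq0$, the group $G$ is $C^k$-semiregular if and only if it is Mackey complete and $k$-confined.
\end{enumerate}
\end{theorem}

\subsection{Differentiation}
Riemann integrals of piecewise continuous curves in $\mg$ are formed in the completion $\overline{\mg}$, to which we extend all seminorms. One calls $\mg$ \emph{integral complete} if $\int_0^1\psi\in\mg$ for all $\psi\in C^0$. For $\phi\in\D$ and $\psi\in C^0$, put
\[
\textstyle J(\phi,\psi):=\int_0^1\Ad_{\Evol(\phi)(s)^{-1}}(\psi(s))\,\dd s\in\overline{\mg}.
\]

\begin{theorem}\label{T4}
For a $C^k$-semiregular and $k$-continuous group $G$, the following are equivalent.
\begin{enumerate}
\item $\evol\colon C^k\to G$ is smooth.
\item $\evol\colon C^k\to G$ has all directional derivatives at zero.
\item $\mg$ is integral complete (if $k=0$), or Mackey complete (if $k\neq0$).
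\end{enumerate}
If they hold, then $\dd_\phi\evol(\psi)=\dd_eL_{\evol(\phi)}(J(\phi,\psi))$ for all $\phi,\psi\in C^k$.
\end{theorem}

As in \cite{RGM}, this is deduced from a statement about parameters.

\begin{theorem}\label{T5}
Let $G$ be $C^k$-semiregular and $k$-continuous, and let $\phi_h\in C^k$ be given for $h$ near $0$. Assume that, as $h\to0$, the quotients $\psi_h:=(\phi_h-\phi_0)/h$ converge pointwise to some $\psi\in C^0$ and stay bounded in each seminorm of the $C^k$-topology. Then, in $\overline{\mg}$,
\[
\textstyle\lim_{h\to0}\frac1h\,\Xi\big(\evol(\phi_0)^{-1}\evol(\phi_h)\big)=J(\phi_0,\psi).
\]
\end{theorem}

\subsection{Relation to Earlier Work}
The statements are Hanusch's. The only addition is smoothness for $k=\lip$, where \cite{RGM} proves the $C^1$-property and expects the rest. We do not revisit the examples and the sufficient conditions for confinedness given there.

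Several ideas in our proofs are taken from the literature.
\begin{itemize}
\item Running through chart segments with bump-shaped speed is the idea behind Theorems 1 and 2 in \cite{RGM}. Its linear ancestor is the special curve lemma of \cite{COS}, and curves of the same kind appear in \cite{HS}. The subdivision in Proposition \ref{short} and the Cauchy estimate \eqref{cauchy} also follow \cite{RGM}.
\item The inequality behind Lemma \ref{lin} was used by Gl\"ockner to differentiate the evolution map of $L^p$-semiregular groups \cite[proof of Theorem E]{REAL}. Hanusch \cite[Proposition B]{DEM} likewise obtains differentiability from uniform convergence. Our proof of Theorem \ref{T5} is a variant of these arguments.
\item The rescaling \eqref{rescale} is used in \cite{SEM}. The relation between the tangent map of $\evol$ and the tangent group is also known, and so is the passage from $C^1$ to $C^\infty$; see \cite{MK} and \cite[Theorem E]{SEM}.
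\end{itemize}
We know of no earlier simplification of the proofs of Theorems \ref{T1}--\ref{T3}. Compared with \cite{RGM}, the savings are these.
\begin{itemize}
\item For Theorem \ref{T1}, one glues piecewise integrable curves there and proves that a reparametrization makes them smooth (Sect.~4.3 and the appendices). Our curve is a finite product of smooth curves, so nothing is glued. Proving the implications in a cycle also removes the $C^k$-estimates for $\Ad$.
\item For Theorem \ref{T2}, the higher derivatives of a composite curve are expanded there. Here the mean value theorem is applied once, to a fixed map (Lemma \ref{word}).
\item For Theorem \ref{T3}, the proof in Sect.~7.1 there localizes to a chart, shows that the limit curve is continuous, shows that the convergence is uniform, and then passes to the limit in an integral equation. All four steps are replaced by the single inequality \eqref{limit}.
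\item For Theorems \ref{T4} and \ref{T5}, we need neither the estimates of Sects.~4.1 and 4.2, nor the approximation scheme of Sect.~8.1, nor the appeal to \cite[Theorem E]{SEM}.
\end{itemize}

\section{Preliminaries}\label{prelim}
A $C^k$-curve on a compact interval is understood to be the restriction of one on an open interval. For $k=1$ it suffices to have a continuous derivative, one-sided at the endpoints, because straight segments can be attached in charts.

For $t\in[0,1]$, let $S_t\phi:=t\cdot\phi(t\,\cdot)$. The operators $S_t$ preserve $C^k$ and increase none of its defining seminorms. By \eqref{rules}, they also preserve $\D$, and
\begin{align}\label{rescale}
\Evol(\phi)(t)=\evol(S_t\phi)\qquad\quad\forall\:\phi\in\D,\ t\in[0,1].
\end{align}

We need one standard consequence of continuity.

\begin{lemma}\label{multi}
Let $K$ be a compact subset of a topological space $Z$, and let $A\colon Z\times\mg^n\to\mg$ be continuous and multilinear in the last $n\geq1$ arguments. For each $p$ there are $q\geq p$ and an open set $O\supseteq K$ with
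\[
p(A(z,Y_1,\dots,Y_n))\leq q(Y_1)\cdots q(Y_n)\qquad\quad\forall\: z\in O,\ Y_1,\dots,Y_n\in\mg.
\]
\end{lemma}
\begin{proof}
The open set $\{p\circ A<1\}$ contains $K\times\{0\}^n$. By compactness, it contains a set $O\times\{q\leq1\}^n$. Insert the vectors $Y_i/(q(Y_i)+\varepsilon)$ and let $\varepsilon\downarrow0$.
\end{proof}

In particular, for each compact $K\subseteq G$ and each $q$ there is a $w$ with
\begin{align}\label{Ad}
q\circ\Ad_g\leq w\qquad\quad\forall\: g\in K.
\end{align}

\section{Auxiliary Results}\label{aux}
The two lemmas of this section hold in every Lie group.

\subsection{Linearization}
\begin{lemma}\label{lin}
For each $p$ there is a $q\geq p$ such that every path $\mu\colon[a,b]\to G$ with $\|\mu\|_q\leq1$ satisfies
\[
\textstyle p\big(\Xi(\mu(b))-\int_a^b\Der(\mu)\big)\leq\|\mu\|_q\cdot\Lambda_q(\mu)\qquad\text{and}\qquad\|\mu\|_p\leq\Lambda_q(\mu).
\]
\end{lemma}
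\begin{proof}
The map $\upsilon(x,Y):=\dd_e(\Xi\circ R_{\Xi^{-1}(x)})(Y)$ is smooth on $\V\times\mg$ and linear in $Y$, with $\upsilon(0,Y)=Y$. Hence
\[
\textstyle\upsilon(x,Y)-Y=\int_0^1\partial_1\upsilon(rx,Y)(x)\,\dd r .
\]
Apply Lemma \ref{multi} with $K=\{0\}$ to $(z,X,Y)\mapsto\partial_1\upsilon(z,Y)(X)$, and enlarge $q$ so that $\{q\leq1\}\subseteq O$. This gives
\[
p(\upsilon(x,Y)-Y)\leq q(x)\cdot q(Y)\qquad\text{whenever}\qquad q(x)\leq1 .
\]
The curve $\gamma:=\Xi\circ\mu$ satisfies $\gamma(a)=0$ and, piecewise, $\dot\gamma=\upsilon(\gamma,\Der(\mu))$. Integration yields
\[
\textstyle p\big(\gamma(t)-\int_a^t\Der(\mu)\big)\leq\|\mu\|_q\cdot\Lambda_q(\mu)\qquad\quad\forall\: t\in[a,b].
\]
This contains the first inequality and implies $\|\mu\|_p\leq2\Lambda_q(\mu)$. Now replace $q$ by $2q$.
\end{proof}

\subsection{Product Curves}
Fix a smooth $\beta\colon\RR\to[0,1]$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Let $g_1,g_2,\ldots\in\U$ be a finite or infinite sequence, and let $0=t_0<t_1<\cdots$ be corresponding times. With $\ell_i:=t_i-t_{i-1}$, define the \emph{product curve}
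\[
\mu(t):=\cdots\sigma_2(t)\cdot\sigma_1(t),\qquad\text{where}\qquad \sigma_i(t):=\Xi^{-1}\big(\beta\big(\tfrac{t-t_{i-1}}{\ell_i}\big)\cdot\Xi(g_i)\big).
\]
The smooth curve $\sigma_i$ equals $e$ up to time $t_{i-1}$ and equals $g_i$ from time $t_i$ on. So $\mu$ is smooth on $\RR$ if the sequence is finite. If it is infinite, the product is locally finite, hence smooth, on $(-\infty,\sup_it_i)$. In both cases $\mu(0)=e$ and $\mu(t_i)=g_i\cdots g_1$.

\begin{lemma}\label{word}
For each $p$ and each $m\in\NN$ there is a $q\geq p$ such that, for every product curve $\mu$ and every $i$ with $|g_i|_q\leq1$,
\[
p\big(\Der(\mu)^{(m)}(t)\big)\leq |g_i|_q\,/\,\ell_i^{\,m+1}\qquad\quad\forall\: t\in[t_{i-1},t_i].
\]
\end{lemma}
\begin{proof}
Let $\Theta(x,\cdot)$ be the right logarithmic derivative of $s\mapsto\Xi^{-1}(\beta(s)x)$. Then $\Theta$ is smooth on $\V\times\RR$, and $\Theta(0,\cdot)=0$. On $[t_{i-1},t_i]$, the curve $\mu$ is a right translate of $\sigma_i$. With $f:=\partial_s^m\Theta$, the rules \eqref{rules} therefore give
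\[
\Der(\mu)^{(m)}(t)=\ell_i^{-m-1}\cdot f\big(\Xi(g_i),\tfrac{t-t_{i-1}}{\ell_i}\big).
\]
Since $f(0,\cdot)=0$, we have $f(x,s)=\int_0^1\partial_1f(rx,s)(x)\,\dd r$. Apply Lemma \ref{multi} to $\partial_1f$ with $K=\{0\}\times[0,1]$, and enlarge $q$ so that $\{q\leq1\}\times[0,1]\subseteq O$. Then $p(f(x,s))\leq q(x)$ for $q(x)\leq1$ and $s\in[0,1]$.
\end{proof}

\section{Local $\mu$-convexity}\label{mu}
In Theorem \ref{T1}, the implication 1)$\Rightarrow$2) is trivial. We prove the other two implications of the cycle.

\subsection{From Continuity to the Triangle Inequality}
\begin{proof}[Proof of Theorem \ref{T1}, 2)$\Rightarrow$3)]
Given $p$, take $q$ from Lemma \ref{lin}. Continuity at zero provides $w\geq q$ with $|\evol(\phi)|_q\leq1$ for all $\phi\in\D\cap C^\infty$ with $w_\infty(\phi)\leq1$. By \eqref{rescale}, such $\phi$ even satisfy $\|\Evol(\phi)\|_q\leq1$. Let $o\geq w$ be the seminorm that Lemma \ref{word} assigns to $w$ and $m=0$.

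Suppose that $\sum_{i=1}^n|g_i|_o\leq1/2$. Choose numbers $\ell_i>|g_i|_o$ with sum $1$, and let $\mu$ be the resulting product curve, restricted to $[0,1]$. On the $i$-th interval, which has length $\ell_i$, we have
\[
w(\Der(\mu))\leq|g_i|_o/\ell_i\leq1 .
\]
Thus $\|\mu\|_q\leq1$, and Lemma \ref{lin} gives
\[
\textstyle|g_n\cdots g_1|_p=|\mu(1)|_p\leq\Lambda_w(\mu)\leq\sum_i|g_i|_o .
\]
So \eqref{muconv} holds with $2o$ in place of $o$.
\end{proof}

\subsection{From the Triangle Inequality to Continuity}
\begin{proposition}\label{short}
Let $G$ be locally $\mu$-convex. For each $p$ there is a $q\geq p$ such that every path $\mu\colon[a,b]\to G$ with $\Lambda_q(\mu)\leq1$ satisfies
\[
\textstyle\|\mu\|_p\leq\Lambda_q(\mu)\qquad\text{and}\qquad p\big(\Xi(\mu(b))-\int_a^b\Der(\mu)\big)\leq\Lambda_q(\mu)^2 .
\]
\end{proposition}
\begin{proof}
Take $o$ from \eqref{muconv}, and let $q$ be the seminorm that Lemma \ref{lin} assigns to $o$. The map $(s,t)\mapsto\mu(s)\mu(t)^{-1}$ is continuous on $[a,b]^2$ and equals $e$ on the diagonal. For a sufficiently fine partition $a=t_0<\dots<t_n=b$, the paths $\mu_i:=\mu(\cdot)\mu(t_{i-1})^{-1}$ on $[t_{i-1},t_i]$ therefore satisfy $\|\mu_i\|_q\leq1$. By Lemma \ref{lin},
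\[
\textstyle\sum_i|\mu_i(t_i)|_o\leq\sum_i\Lambda_q(\mu_i)=\Lambda_q(\mu)\leq1 .
\]
Since $\mu(b)=\mu_n(t_n)\cdots\mu_1(t_1)$, \eqref{muconv} gives $|\mu(b)|_p\leq\Lambda_q(\mu)$. The same applies to each restriction $\mu|_{[a,t]}$, which proves the first inequality.

To get both inequalities at once, let $w\geq p$ be the seminorm that Lemma \ref{lin} assigns to $p$, and choose $q\geq w$ so that the first inequality holds for $w$. Then $\|\mu\|_p\leq\|\mu\|_w\leq\Lambda_q(\mu)\leq1$, and the error in Lemma \ref{lin} is at most $\|\mu\|_w\cdot\Lambda_w(\mu)\leq\Lambda_q(\mu)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, 3)$\Rightarrow$1)]
Fix $\phi\in\D$ and $p$, and put $\mu:=\Evol(\phi)$. Take $q$ from Proposition \ref{short}, and $w$ from \eqref{Ad} for $K=\mu([0,1])^{-1}$. For $\psi\in\D$, the last rule in \eqref{rules} shows $\Lambda_q(\mu^{-1}\Evol(\psi))\leq w_\infty(\psi-\phi)$. Hence
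\[
|\evol(\phi)^{-1}\evol(\psi)|_p\leq w_\infty(\psi-\phi)
\]
as soon as the right side is at most $1$. So $\evol$ is continuous at $\phi$.
\end{proof}

\section{Completeness}\label{compl}
We now use an infinite product curve.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(h_n)$ be a Mackey--Cauchy sequence in $G$. A Cauchy sequence with a convergent subsequence converges, so we may pass to a subsequence. We thus assume that $g_i:=h_i^{-1}h_{i-1}\in\U$ and $\lambda_{i,i-1}\leq2^{-i^2}$ for all $i\geq1$. Then $|g_i|_q=O(2^{-i^2})$ for each $q$.

Let $\mu$ be the product curve of the $g_i$ for the times $t_i:=1-2^{-i}$, so that $\ell_i=2^{-i}$ and $\mu(t_i)=h_i^{-1}h_0$. Put $\phi:=\Der(\mu)$ on $(-\infty,1)$ and $\phi:=0$ on $[1,\infty)$. Given $p$ and $m$, take $q$ from Lemma \ref{word}. For large $i$ and $t\in[t_{i-1},t_i]$, we have $1-t\geq2^{-i}$, and so
\[
\frac{p(\phi^{(m)}(t))}{1-t}\leq2^{i(m+2)}\cdot|g_i|_q\ \longrightarrow\ 0\qquad(i\to\infty).
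\]
By induction on $m$, each derivative $\phi^{(m)}$ exists on $\RR$, vanishes at $1$, and is differentiable there with derivative $0$. Thus $\phi$ is smooth, and $\nu:=\Evol(\phi|_{[0,1]})$ exists. By uniqueness, $\nu=\mu$ on $[0,1)$. Hence $h_i=h_0\cdot\nu(t_i)^{-1}$ converges to $h_0\cdot\nu(1)^{-1}$.
\end{proof}

\section{Confinedness and Existence}\label{conf}
\begin{proof}[Proof of Theorem \ref{T3}]
If $G$ is $C^k$-semiregular, then it is $C^\infty$-semiregular, hence Mackey complete by Theorem \ref{T2}. It is also $k$-confined, since the constant approximation $\phi_n:=\phi$ is tame by \eqref{Ad}.

For the remaining implications, let $(\phi_n)$ be a tame approximation of $\phi\in C^0$, with paths $\mu_n$. Assume that $G$ is sequentially complete, or that $G$ is Mackey complete and the approximation is Mackey--Cauchy. We have to show $\phi\in\D$. Given $p$, take $q$ from Proposition \ref{short}, and let $w$ be the seminorm that tameness assigns to $q$.

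\medskip\noindent\textbf{The limit.}
By \eqref{rules} and tameness, $\Lambda_q(\mu_m^{-1}\mu_n)\leq w_\infty(\phi_n-\phi_m)$. This is at most $1$ for large $m,n$, and then
\begin{align}\label{cauchy}
|\mu_m(t)^{-1}\mu_n(t)|_p\leq w_\infty(\phi_n-\phi_m)\qquad\quad\forall\: t\in[0,1].
\end{align}
So $(\mu_n(t))_n$ is Cauchy, and it is Mackey--Cauchy in the second case. In both cases it has a limit $\mu(t)$, and $\mu(0)=e$.

\medskip\noindent\textbf{The equation.}
Put $c:=1+q_\infty(\phi)$, so that $q_\infty(\phi_n)\leq c$ for large $n$. Let $s,t\in[0,1]$ with $0<|s-t|\leq1/c$. The path
\[
[0,1]\ni\tau\mapsto\mu_n(t+\tau(s-t))\cdot\mu_n(t)^{-1}
\]
has $q$-length at most $c|s-t|\leq1$, and its logarithmic derivative has the integral $\int_t^s\phi_n$. Proposition \ref{short} gives
\[
\textstyle|\mu_n(s)\mu_n(t)^{-1}|_p\leq1\qquad\text{and}\qquad p\big(\Xi(\mu_n(s)\mu_n(t)^{-1})-\int_t^s\phi_n\big)\leq c^2|s-t|^2 .
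\]
Let $n\to\infty$. By \eqref{closed}, the limit $\mu(s)\mu(t)^{-1}$ lies in $\U$, and
\begin{align}\label{limit}
\textstyle p\big(\Xi(\mu(s)\mu(t)^{-1})-\int_t^s\phi\big)\leq c^2|s-t|^2 .
\end{align}
Since $p$ was arbitrary and $\phi$ is continuous, it follows that
\[
\textstyle\lim_{s\to t}\frac1{s-t}\,\Xi(\mu(s)\mu(t)^{-1})=\phi(t).
\]
Thus $\mu$ is differentiable, hence continuous, with $\dot\mu(t)=\dd_eR_{\mu(t)}(\phi(t))$. The right side is continuous in $t$. So $\mu$ is a $C^1$-solution of \eqref{ivp}.
\end{proof}

The additive group gives back a classical fact \cite[Theorem 2.14]{COS}, which we need below.

\begin{lemma}\label{integrals}
Let $k\neq0$. Then $\mg$ is Mackey complete if and only if $\int_0^1\psi\in\mg$ for all $\psi\in C^k$.
\end{lemma}
\begin{proof}
Since $\int_0^t\psi=\int_0^1S_t\psi$, the second condition says that $(\mg,+)$ is $C^k$-semiregular. This group is locally $\mu$-convex and has trivial adjoint action. Each $\psi\in C^k$ is Lipschitz, so the step functions $\psi(\lfloor nt\rfloor/n)$ form a tame Mackey--Cauchy approximation, with $\lambda_{m,n}=1/m+1/n$. Theorem \ref{T3} applies.
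\end{proof}

\section{Differentiation of the Evolution Map}\label{diff}
Let $G$ be $C^k$-semiregular and $k$-continuous. For $\phi\in C^k$, the map $t\mapsto S_t\phi\in C^k$ is continuous, by uniform continuity of $\phi$ and its derivatives. As the $S_t$ increase no defining seminorm, $S_t\phi$ is jointly continuous in $(\phi,t)$. By \eqref{rescale},
\begin{align}\label{joint}
C^k\times[0,1]\ni(\phi,t)\mapsto\Evol(\phi)(t)\in G\qquad\text{is continuous.}
\end{align}

\subsection{Dependence on a Parameter}
\begin{proof}[Proof of Theorem \ref{T5}]
Put $\mu:=\Evol(\phi_0)$ and $\nu_h:=\mu^{-1}\Evol(\phi_h)$. By \eqref{rules}, we have $\Der(\nu_h)=h\chi_h$ with $\chi_h:=\Ad_{\mu^{-1}}(\psi_h)$. As $h\to0$, the curves $\chi_h$ converge pointwise to $\chi:=\Ad_{\mu^{-1}}(\psi)$, and each $q_\infty(\chi_h)$ stays bounded by \eqref{Ad}. Moreover, $\phi_h=\phi_0+h\psi_h\to\phi_0$ in $C^k$. So \eqref{joint} and compactness of $[0,1]$ give $\|\nu_h\|_q\to0$ for each $q$.

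Given $p$, take $q$ from Lemma \ref{lin}. For small $h\neq0$,
\[
\textstyle p\big(\frac1h\,\Xi(\nu_h(1))-\int_0^1\chi\big)\leq\|\nu_h\|_q\cdot q_\infty(\chi_h)+\int_0^1p(\chi_h(s)-\chi(s))\,\dd s .
\]
Both terms tend to $0$, the second by dominated convergence. Since $\int_0^1\chi=J(\phi_0,\psi)$, this is the claim.
\end{proof}

\subsection{Smoothness}
\begin{proof}[Proof of Theorem \ref{T4}]
The implication 1)$\Rightarrow$2) is trivial. By Theorem \ref{T5} for $\phi_h=h\psi$, Condition 2) says that $\int_0^1\psi\in\mg$ for all $\psi\in C^k$. This is Condition 3), by definition if $k=0$ and by Lemma \ref{integrals} otherwise. It remains to deduce smoothness and the formula from 3).

\medskip\noindent\textbf{The first derivative.}
Let $\phi,\psi\in C^k$, $\mu:=\Evol(\phi)$ and $A(t,Y):=\Ad_{\mu(t)^{-1}}(Y)$. The curve $\chi(t):=A(t,\psi(t))$ is continuous. For $k\neq0$ it is Lipschitz, because
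\[
\textstyle\chi(t)-\chi(s)=A(t,\psi(t)-\psi(s))+\int_s^t\partial_1A(\tau,\psi(s))\,\dd\tau ,
\]
where \eqref{Ad} controls the first term, and $\partial_1A$ is bounded on the compact set $[0,1]\times\psi([0,1])$. By 3) and Lemma \ref{integrals}, the primitive $\xi(t):=\int_0^t\chi=\int_0^1S_t\chi$ takes values in $\mg$. In particular, $J(\phi,\psi)=\xi(1)\in\mg$. Theorem \ref{T5} for $\phi_h=\phi+h\psi$ now gives
\begin{align}\label{formula}
\dd_\phi\evol(\psi)=\dd_eL_{\evol(\phi)}(J(\phi,\psi)).
\end{align}
By \eqref{joint}, the integrand of $J$ is jointly continuous in $(\phi,\psi,s)$. Hence $J$ is continuous on $C^k\times C^k$, and $\evol$ is of class $C^1$.

\medskip\noindent\textbf{Higher derivatives.}
Let $H$ be the Lie group $G\times\mg$ with product $(g,X)\cdot(h,Y):=(gh,\Ad_{h^{-1}}(X)+Y)$. We identify it with $TG$ by the diffeomorphism $(g,X)\mapsto\dd_eL_g(X)$. For $\mu$ and $\xi$ as above,
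\[
(\mu(s),\xi(s))\cdot(\mu(t),\xi(t))^{-1}=\big(\mu(s)\mu(t)^{-1},\ \Ad_{\mu(t)}(\xi(s)-\xi(t))\big).
\]
Differentiating at $s=t$ gives $\Der(\mu,\xi)=(\phi,\Ad_\mu(\dot\xi))=(\phi,\psi)$. So $H$ is $C^k$-semiregular, and by \eqref{formula},
\[
\evol_H(\phi,\psi)=(\evol_G(\phi),J(\phi,\psi))=T\evol_G(\phi,\psi).
\]
This map is continuous, and the Lie algebra $\mg\times\mg$ of $H$ inherits Condition 3). Thus the class of $C^k$-semiregular, $k$-continuous groups satisfying 3) is closed under $G\mapsto H$. Suppose that $\evol$ is of class $C^r$ for all groups in this class, as we know for $r=1$. Then $T\evol_G=\evol_H$ is of class $C^r$, so $\evol_G$ is of class $C^{r+1}$. By induction, $\evol$ is smooth.
\end{proof}

\end{document}
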